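\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Oc{\mathcal{O}}
\def\Fs{\mathscr{F}}
\def\Gs{\mathscr{G}}
\providecommand{\precdot}{\prec\mathrel{\mkern-5mu}\mathrel{\cdot}}

\title{Hilbert series and the balancing condition\\ for Grothendieck weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
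Shah characterized the Grothendieck weights on a complete simplicial fan by a balancing condition, which he derived from singular Riemann-Roch and formulas for toric Todd classes. We prove the same condition directly, by taking Hilbert series on affine charts and expanding a function of two variables in partial fractions. The argument applies to every fan.
\end{abstract}

\addtocounter{section}{1}

\section*{Introduction}

Let $X$ be the complex toric variety of a fan $\Delta$. The orbit closures $V(\alpha)$ generate its Chow groups, and Fulton and Sturmfels \cite{FS} showed that divisors of characters account for all relations among them. A linear form on a Chow group is therefore a function on cones satisfying a balancing condition, known as a \textit{Minkowski weight}.

In the same way, the sheaves $\Oc_{V(\alpha)}$ generate the Grothendieck group $K_\circ(X)$ of coherent sheaves. Following Shah \cite{S}, a function $g:\Delta\to\ZZ$ is a \textit{Grothendieck weight} if $[\Oc_{V(\alpha)}]\mapsto g(\alpha)$ extends to a linear form on $K_\circ(X)$. For complete $X$ these weights describe operational $K$-theory, by work of Anderson and Payne \cite{AP}. Shah's main theorem \cite[Theorem 3.10]{S} says that on a complete simplicial fan they are the solutions of
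\[
\sum_{\alpha\precdot\beta}\langle u,v_{\beta,\alpha}\rangle\sum_{\beta\prec\gamma}\nu_\beta(\gamma)g(\gamma)=0\qquad(\alpha\in\Delta,\ u\in M_\alpha),
\]
where $\nu$ is the inverse of an explicit matrix $\mu$ attached to a generic flag.

Shah's proof transports the relations of \cite{FS} through the Riemann-Roch isomorphism for singular varieties. The matrix of that isomorphism is obtained from the Todd class formula of Brion and Vergne \cite{BV} and the formula of Pommersheim and Thomas \cite{PT} for products of divisors. More recently, Wang \cite[Theorem 4.2]{W} deduced a different balancing condition, with coefficients $\pm1$, from a presentation of the $K$-ring of a smooth toric variety. It concerns strongly unimodular fans, a special class of smooth fans, and so does not recover Shah's theorem.

Our goal is a proof that needs none of these results. From $K$-theory we use only the right exact localization sequence, and the rest is a calculation with lattice points in one cone at a time. The steps are:
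\begin{itemize}
\item divisors of characters give at least as many independent relations in $K_\circ(X)$ as there are independent Minkowski balancing conditions (Proposition \ref{prop:count});
\item every relation in $K_\circ(X)$ lifts to an equivariant one (Proposition \ref{prop:lift}), and so gives an identity of Hilbert series on each chart;
\item by partial fractions (Proposition \ref{prop:key}), the constant terms of these identities say that $\mu$ carries the relation to a combination of Minkowski balancing conditions.
\end{itemize}
Comparing dimensions gives Theorem \ref{thm:balancing}, in which the fan need not be complete or simplicial. The appendix matches our $\mu$ with Shah's formula, and corrects a normalizing factor that is misprinted in \cite{S}. Section \ref{sec:rr}, which the proof does not use, recovers the fact that $\mu$ computes the Riemann-Roch map.

Several ingredients come from earlier work. Proposition \ref{prop:lift} is a case of Merkurjev's comparison of equivariant and ordinary $K$-theory \cite{Me}, and Lemma \ref{lem:poles} is a residue formula used by Berline and Vergne \cite{BeV}. We prove both. Coefficients like those of $\mu$ go back to Morelli \cite{Mo}. Using a flag to choose complements of subspaces is an idea of Thomas \cite{Th}, developed in \cite{PT,FP} and combined with lattice point sums in \cite{GP}. Our contribution is to observe that the two-variable identity \eqref{eq:pf} can replace all of the intersection theory.

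\subsection*{Notation and Conventions}

We keep the notation of \cite{S}, and refer to \cite{F93} for basic toric geometry. The torus $T$ has dimension $n$, character lattice $M$ and cocharacter lattice $N$, and $\Delta$ is any fan in $N_\RR$. We write $\alpha\prec\beta$ if $\alpha$ is a face of $\beta$, possibly $\beta$ itself, and $\alpha\precdot\beta$ if it is a facet. Let $L_\alpha$ be the real span of $\alpha$, and put $N^\alpha=L_\alpha\cap N$ and $M_\alpha=\alpha^\perp\cap M$. The chart of $\alpha$ is $U_\alpha=\Spec\CC[\alpha^\vee\cap M]$, its orbit is $O_\alpha=\Spec\CC[M_\alpha]$, and $V(\alpha)$ is the closure of $O_\alpha$.

We regard elements of $M/M_\beta$ as linear functions on $L_\beta$. For $\alpha\precdot\beta$, let $v_{\beta,\alpha}$ be the generator of $N^\beta/N^\alpha\cong\ZZ$ in the image of $\beta$, and let $m_{\beta,\alpha}$ be the dual generator of $M_\alpha/M_\beta$. Thus
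\begin{equation}\label{eq:dual}
u|_{L_\beta}=\langle u,v_{\beta,\alpha}\rangle\, m_{\beta,\alpha}\qquad\text{for }u\in\alpha^\perp .
\end{equation}
The $m_{\beta,\alpha}$ are the primitive edge generators of the pointed cone $\beta^\vee/\beta^\perp$.

Let $(e_\alpha)$ be the standard basis of $\RR^\Delta$. We shall compare two subspaces. The first, $\Rel_K$, is spanned by the integer vectors $\sum a_\alpha e_\alpha$ with $\sum a_\alpha[\Oc_{V(\alpha)}]=0$ in $K_\circ(X)$. The second, $\Rel_A$, is spanned by the vectors
\[
r_{\alpha,u}=\sum_{\beta:\,\alpha\precdot\beta}\langle u,v_{\beta,\alpha}\rangle e_\beta\qquad(\alpha\in\Delta,\ u\in\alpha^\perp).
\]

\section{Background on relations in Grothendieck groups}

Let $K^T_\circ(X)$ be the Grothendieck group of equivariant coherent sheaves. The sections of such a sheaf over $U_\beta$ form a finitely generated $M$-graded module. We identify the representation ring $R(T)$ with the ring of integer combinations of the functions $e^{-u}$ on $N_\RR$, for $u\in M$. It acts on $K^T_\circ(X)$, with $e^{-u}$ raising degrees by $u$.

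For $Z$ closed in $Y$, the localization sequence
\[
K_\circ(Z)\to K_\circ(Y)\to K_\circ(Y\smallsetminus Z)\to0
\]
is exact, and so is its analogue for $K^T_\circ$ when $T$ acts on $Y$ and preserves $Z$ \cite[Theorem 2.7]{T}. The structure sheaf of $O_\gamma$ generates $K_\circ(O_\gamma)$, since $O_\gamma$ is open in an affine space. It also generates $K^T_\circ(O_\gamma)$ over $R(T)$, since $M$-graded $\CC[M_\gamma]$-modules are free. Now let $Z\subset X$ be closed and invariant. Removing one orbit at a time, we see that the $[\Oc_{V(\gamma)}]$ with $V(\gamma)\subset Z$ generate $K_\circ(Z)$ over $\ZZ$, and $K^T_\circ(Z)$ over $R(T)$. In particular, $g:\Delta\to\ZZ$ is a Grothendieck weight exactly when its linear extension to $\RR^\Delta$ vanishes on $\Rel_K$.

\begin{prop}\label{prop:count}
We have $\dim\Rel_K\geq\dim\Rel_A$.
\end{prop}

\noindent{\sl Proof:}
For $u\in M_\alpha$, the divisor of $\chi^u$ on $V(\alpha)$ is $\sum_{\alpha\precdot\beta}\langle u,v_{\beta,\alpha}\rangle V(\beta)$. Write it as $D_+-D_-$ with $D_\pm$ effective and invariant. Multiplication by $\chi^u$ identifies the ideal sheaves of $D_-$ and $D_+$, so $[\Oc_{D_+}]-[\Oc_{D_-}]=0$ in $K_\circ(X)$. Both sheaves are supported on $Z=V(\alpha)\smallsetminus O_\alpha$, so we may expand them in the generators of $K_\circ(Z)$. The coefficient of a component $V(\beta)$ of $Z$ is the length of the sheaf at its generic point. Hence $\Rel_K$ contains a vector
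\[
r_{\alpha,u}+(\text{a combination of the }e_\gamma\text{ with }\dim\gamma\geq\dim\alpha+2).
\]
As $r_{\alpha,u}$ runs through a basis of $\Rel_A$ these vectors are independent, as one sees from the cones of least dimension in a linear combination.
\qed

\begin{prop}\label{prop:lift}
If $\sum a_\gamma[\Oc_{V(\gamma)}]=0$ in $K_\circ(X)$, then there are $p_\gamma\in R(T)$ with $p_\gamma(0)=a_\gamma$ and $\sum p_\gamma[\Oc_{V(\gamma)}]=0$ in $K^T_\circ(X)$.
\end{prop}

\noindent{\sl Proof:}
A basis $u_1,\ldots,u_n$ of $M$ embeds $T$ in $\AA^n$, with coordinates $z_i=\chi^{u_i}$. Let $T$ act diagonally on $X\times\AA^n$. The map $X\times T\to X$ given by $(x,t)\mapsto t^{-1}x$ is flat and invariant. Pulling back the relation along it shows that
\[
y=\sum a_\gamma[\Oc_{V(\gamma)\times\AA^n}]\in K^T_\circ(X\times\AA^n)
\]
restricts to zero on $X\times T$. By localization, $y$ is a combination of classes of sheaves $\Gs$ killed by $z_1\cdots z_n$. Filtering by the subsheaves $z_1\cdots z_i\Gs$, we may assume that each is killed by a single $z_i$.

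The alternating sum of Koszul homology with respect to $z_1,\ldots,z_n$ is a homomorphism $\kappa:K^T_\circ(X\times\AA^n)\to K^T_\circ(X)$, and $\kappa(y)=\sum a_\gamma[\Oc_{V(\gamma)}]$. If $z_i\Gs=0$, the Koszul complex of $\Gs$ splits into two copies of the Koszul complex on the other variables, one shifted by one step and twisted by $u_i$. So $\kappa[\Gs]$ is divisible by $1-e^{-u_i}$, and
\[
\sum a_\gamma[\Oc_{V(\gamma)}]=\sum(1-e^{-u_i})y_i
\]
for some $y_i\in K^T_\circ(X)$. Expand the $y_i$ in the generators and move all terms to the left.
\qed

\section{K-theoretic balancing from Hilbert series}

Let $\Fs$ be an equivariant coherent sheaf and let $\beta\in\Delta$. Characters in $M_\beta$ are invertible on $U_\beta$, so the series
\[
H_\beta(\Fs)=\sum_{m\in M/M_\beta}\dim\Gamma(U_\beta,\Fs)_m\;e^{-m}
\]
is well defined. It converges on $\relint(\beta)$, because $\Gamma(U_\beta,\Fs)$ is a quotient of a graded free module of finite rank. Since $U_\beta$ is affine, $H_\beta$ is additive on exact sequences. It is thus an $R(T)$-linear map from $K^T_\circ(X)$ to functions on $\relint(\beta)$.

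\begin{Defi}
Put $S_{\gamma,\beta}=H_\beta(\Oc_{V(\gamma)})$. This is zero unless $\gamma\prec\beta$, in which case
\[
S_{\gamma,\beta}=\sum_{m\in C_{\gamma,\beta}}e^{-m},\qquad C_{\gamma,\beta}=(\beta^\vee\cap M_\gamma)/M_\beta .
\]
\end{Defi}

The next lemma says that $S_{\gamma,\beta}$ has at most a simple pole along each facet $\alpha$, with residue $S_{\gamma,\alpha}$. Analytic always means real analytic.

\begin{lem}\label{lem:poles}
Let $\alpha_1,\ldots,\alpha_k$ be the facets of $\beta$, and put $m_i=m_{\beta,\alpha_i}$. Then $m_1\cdots m_kS_{\gamma,\beta}$ extends to an analytic function on $L_\beta$, which equals $S_{\gamma,\alpha_i}\prod_{j\neq i}m_j$ on $\relint(\alpha_i)$.
\end{lem}

\noindent{\sl Proof:}
We may assume $\gamma\prec\beta$. Then $C=C_{\gamma,\beta}$ is the set of lattice points of the cone generated by the $m_i$ with $\gamma\prec\alpha_i$. Its semigroup algebra is a finite graded module over a polynomial ring with variables of these degrees, so its Hilbert series has the form
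\[
S_{\gamma,\beta}=\frac{\text{a finite combination of exponentials}}{\prod_{i:\,\gamma\prec\alpha_i}(1-e^{-m_i})}.
\]
As $s/(1-e^{-s})$ is analytic on $\RR$, this proves the first claim. It also proves the second when $\gamma\not\prec\alpha_i$, since both sides are then zero.

Suppose $\gamma\prec\alpha_i$. The projection $M/M_\beta\to M/M_{\alpha_i}$ has kernel $\ZZ m_i$, and $m_i$ is positive on the rays of $\beta$ outside $\alpha_i$. Hence $C$ maps onto $C_{\gamma,\alpha_i}$, and each fiber is a half-line $m+\ZZ_{\geq0}m_i$. Therefore $(1-e^{-m_i})S_{\gamma,\beta}$ is the sum of $e^{-m}$ over the initial points of these half-lines. Evaluate it at $x+\epsilon y$, with $x\in\relint(\alpha_i)$ and $y\in\relint(\beta)$. As $\epsilon$ decreases to $0$, the sum tends to $S_{\gamma,\alpha_i}(x)$ by monotone convergence, and $m_i/(1-e^{-m_i})$ tends to $1$.
\qed
\medskip

Fix a complete flag $F_\bullet$ in $N_\RR$, with $\dim F_i=i$. We assume it is \textit{generic}, in the sense that $F_{\codim L}\cap L=0$ whenever $L$ is the span of a cone of $\Delta$, or the intersection of the spans of two facets of one cone. For $\beta\neq\{0\}$, choose a vector $\xi_\beta$ spanning the line $F_{\codim\beta+1}\cap L_\beta$, and put $\xi_{\{0\}}=0$. If $\alpha\precdot\beta$, then $\xi_\beta\in F_{\codim\alpha}$, and so $m_{\beta,\alpha}(\xi_\beta)\neq0$.

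Let $f$ be a function on $L_\beta$ which becomes analytic near $0$ after multiplication by $\prod_{\alpha\precdot\beta}m_{\beta,\alpha}$. We write $f_{[j]}$ for the coefficient of $t^j$ in the Laurent series $f(t\xi_\beta)$. The constant term $f_{[0]}$ does not depend on the scaling of $\xi_\beta$.

\begin{Defi}\label{def:mu}
Put $\mu_\gamma(\beta)=(S_{\gamma,\beta})_{[0]}$, and define $\mu:\RR^\Delta\to\RR^\Delta$ by $\mu(e_\gamma)=\sum_{\gamma\prec\beta}\mu_\gamma(\beta)e_\beta$. Since $S_{\beta,\beta}=1$, this map is unitriangular. Write its inverse as $\nu(e_\beta)=\sum_{\beta\prec\gamma}\nu_\beta(\gamma)e_\gamma$.
\end{Defi}

For simplicial fans these are Shah's coefficients, by Lemma \ref{lem:simplicial}. The following proposition is the heart of the argument.

\begin{prop}\label{prop:key}
If $\gamma\in\Delta$ and $p$ is analytic near $0\in N_\RR$, then
\[
\sum_{\beta\in\Delta}(pS_{\gamma,\beta})_{[0]}\,e_\beta\equiv p(0)\,\mu(e_\gamma)\pmod{\Rel_A}.
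\]
\end{prop}

\noindent{\sl Proof:}
The function $p-p(0)$ is a finite sum of products $up'$, with $u$ linear and $p'$ analytic near $0$. Putting $f_\beta=p'S_{\gamma,\beta}$, it suffices to show that $\sum_\beta(uf_\beta)_{[0]}e_\beta\in\Rel_A$. We first prove the partial fraction identity
\begin{equation}\label{eq:pf}
(f_\beta)_{[-1]}=\sum_{\alpha:\,\alpha\precdot\beta}\frac{(f_\alpha)_{[0]}}{m_{\beta,\alpha}(\xi_\beta)}.
\end{equation}

Both sides vanish if $\beta=\{0\}$. Otherwise, in the notation of Lemma \ref{lem:poles}, let $q$ be the homogeneous part of degree $k-1$ of the Taylor series of $m_1\cdots m_kf_\beta$. Then
\[
q(\xi_\beta)=(f_\beta)_{[-1]}\prod_jm_j(\xi_\beta),\qquad
q(\xi_{\alpha_i})=(f_{\alpha_i})_{[0]}\prod_{j\neq i}m_j(\xi_{\alpha_i}),
\]
where the second equality comes from the lemma, continued analytically to $L_{\alpha_i}$. Since $m_i(\xi_{\alpha_i})=0$, the form
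\[
Q=q-\sum_i(f_{\alpha_i})_{[0]}\prod_{j\neq i}m_j
\]
of degree $k-1$ vanishes at $\xi_{\alpha_1},\ldots,\xi_{\alpha_k}$. If $\beta$ is a ray, then $k=1$ and $Q$ is constant, hence zero. If not, $\xi_\beta$ and all the $\xi_{\alpha_i}$ lie in the plane $F_{\codim\beta+2}\cap L_\beta$. By genericity this plane meets $L_{\alpha_i}\cap L_{\alpha_j}$ only in $0$ for $i\neq j$, so the $\xi_{\alpha_i}$ span $k$ distinct lines. A binary form of degree $k-1$ that vanishes on $k$ lines is zero. In both cases $Q(\xi_\beta)=0$, which is \eqref{eq:pf}.

For each $\alpha$ we have $N_\RR=L_\alpha\oplus F_{\codim\alpha}$, so there is a $u_\alpha\in\alpha^\perp$ that agrees with $u$ on $F_{\codim\alpha}$. If $\alpha\precdot\beta$, then by \eqref{eq:dual},
\[
u(\xi_\beta)=u_\alpha(\xi_\beta)=\langle u_\alpha,v_{\beta,\alpha}\rangle\,m_{\beta,\alpha}(\xi_\beta).
\]
As $(uf_\beta)_{[0]}=u(\xi_\beta)(f_\beta)_{[-1]}$, the identity \eqref{eq:pf} gives
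\[
\sum_\beta(uf_\beta)_{[0]}e_\beta
=\sum_\beta\sum_{\alpha:\,\alpha\precdot\beta}(f_\alpha)_{[0]}\langle u_\alpha,v_{\beta,\alpha}\rangle e_\beta
=\sum_\alpha(f_\alpha)_{[0]}\,r_{\alpha,u_\alpha},
\]
and this lies in $\Rel_A$.
\qed
\medskip

The balancing condition now follows.

\begin{thm}\label{thm:balancing}
Let $\Delta$ be any fan, and fix a generic flag. The Grothendieck weights on $\Delta$ are exactly the functions $g:\Delta\to\ZZ$ such that
\[
\sum_{\alpha\precdot\beta}\langle u,v_{\beta,\alpha}\rangle\sum_{\beta\prec\gamma}\nu_\beta(\gamma)g(\gamma)=0
\]
for every $\alpha\in\Delta$ and $u\in M_\alpha$.
\end{thm}

\noindent{\sl Proof:}
Suppose $\sum a_\gamma[\Oc_{V(\gamma)}]=0$ in $K_\circ(X)$, and take $p_\gamma$ as in Proposition \ref{prop:lift}. Applying $H_\beta$ gives $\sum_\gamma p_\gamma S_{\gamma,\beta}=0$ for each $\beta$, first on $\relint(\beta)$ and then identically by analytic continuation. By Proposition \ref{prop:key},
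\[
0=\sum_\gamma\sum_\beta(p_\gamma S_{\gamma,\beta})_{[0]}\,e_\beta\equiv\sum_\gamma a_\gamma\,\mu(e_\gamma)\pmod{\Rel_A}.
\]
Thus $\mu(\Rel_K)\subset\Rel_A$. Since $\mu$ is invertible, Proposition \ref{prop:count} forces equality. So $\Rel_K$ is spanned by the vectors $\nu(r_{\alpha,u})$ with $u\in M_\alpha$, and the stated equations say that $g$ vanishes on these vectors.
\qed

\begin{ex}
If $\alpha\precdot\beta$, then $S_{\alpha,\beta}=1/(1-e^{-m_{\beta,\alpha}})$, so $\mu_\alpha(\beta)=\frac12$ and $\nu_\alpha(\beta)=-\frac12$. On a complete fan in the plane, the equations at the rays say that $g$ takes a single value $c$ on the maximal cones. The equations at the origin then read $\sum_\rho(g(\rho)-c)v_\rho=0$, where $v_\rho$ is the primitive generator of the ray $\rho$. This agrees with \cite[Example 3.13]{S}.
\end{ex}

\begin{ex}
Non-simplicial cones need no subdivision. Let $\beta$ be the cone over a unit square at height one, with facets numbered cyclically. Then $m_1+m_3=m_2+m_4$, and calling this function $s$, we have
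\[
S_{\{0\},\beta}=\frac{1-e^{-s}}{\prod_{i=1}^4(1-e^{-m_i})},\qquad
\mu_{\{0\}}(\beta)=\left.\frac{s^2}{24}\left(\frac1{m_1m_3}+\frac1{m_2m_4}\right)\right|_{\xi_\beta}.
\]
\end{ex}

\section{The Riemann-Roch matrix}\label{sec:rr}

The product formula in \cite{S} uses the further fact that $\mu$ represents the Riemann-Roch map $\tau_X:K_\circ(X)\to A_*(X)_\QQ$. We deduce this from the previous section, by the familiar device of separating dimensions with the toric Frobenius map.

We need two facts. The map $\tau_X$ commutes with proper pushforward, and sends $[\Oc_V]$ to $[V]$ plus terms of lower dimension \cite[Theorem 18.3]{F98}. Also, $e_\alpha\mapsto[V(\alpha)]$ identifies $\RR^\Delta/\Rel_A$ with $A_*(X)_\RR$ \cite[Proposition 2.1]{FS}. Since $\mu(\Rel_K)=\Rel_A$, the map $\mu$ induces an isomorphism $\overline\mu:K_\circ(X)_\RR\to A_*(X)_\RR$.

\begin{prop}\label{prop:rr}
For any fan, $\tau_X([\Oc_{V(\gamma)}])=\sum_{\gamma\prec\beta}\mu_\gamma(\beta)[V(\beta)]$ in $A_*(X)_\RR$.
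\end{prop}

\noindent{\sl Proof:}
Multiplication by $2$ on $N$ induces a finite map $\phi:X\to X$, and $\phi_*$ acts on $A_j(X)$ by $2^j$. Let $c$ run through representatives of $M/2M$. Then $\phi_*\Oc_{V(\gamma)}=\bigoplus_c\Fs_c$, where $\Fs_c$ is spanned on each chart by the monomials of the form $\chi^{c+2m}$. Placing such a monomial in degree $m$ makes $\Fs_c$ equivariant. Since $[M_\beta:2M_\beta]=2^{\codim\beta}$,
\[
\sum_ce^{-c(x)/2}H_\beta(\Fs_c)(x)=2^{\codim\beta}S_{\gamma,\beta}(x/2).
\]
Take constant terms, multiply by $[V(\beta)]$, and sum over $\beta$. The right side becomes $\phi_*\overline\mu[\Oc_{V(\gamma)}]$. On the left, expand each $[\Fs_c]$ in the generators of $K^T_\circ(X)$ and apply Proposition \ref{prop:key}, to get $\sum_c\overline\mu[\Fs_c]=\overline\mu\phi_*[\Oc_{V(\gamma)}]$.

So $\tau_X\circ\overline\mu^{-1}$ commutes with $\phi_*$, and preserves its eigenspaces $A_j(X)_\RR$. But it changes each $[V(\alpha)]$ only by terms of lower dimension, so it is the identity.
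\qed

\appendix

\section{Coefficients of simplicial cones}

Let $\Delta$ be simplicial. Let $\mathrm P_\beta$ be the set of rays of $\beta$, with primitive generators $v_\rho$, and put $\mult(\beta)=[N^\beta:\sum_{\rho\in\mathrm P_\beta}\ZZ v_\rho]$. Shah calls a flag generic if each $F_{\codim\beta+1}\cap L_\beta$, for $\beta\neq\{0\}$, is a line spanned by a vector
\[
\xi_\beta=\sum_{\rho\in\mathrm P_\beta}t^\beta_\rho v_\rho
\]
with all $t^\beta_\rho\neq0$. For complete $\Delta$ this is our condition. Indeed, it says that $F_{\codim\alpha}\cap L_\alpha=0$ for every facet $\alpha$ of a cone. Every cone of positive codimension is such a facet, and the spans of two facets of a simplicial cone meet in the span of a face.

Fix $\alpha\prec\beta$. Put $\mathrm P=\mathrm P_\beta\smallsetminus\mathrm P_\alpha$, and $w_\rho=v_{\alpha+\rho,\alpha}$ for $\rho\in\mathrm P$. The $w_\rho$ define a homomorphism $(\CC^*)^{\mathrm P}\to(N/N^\alpha)\otimes\CC^*$. Let $G^\alpha_\beta$ be its kernel, and let $a^\alpha_\rho$ be the coordinate characters of this finite group.

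\begin{lem}\label{lem:simplicial}
With $[0]$ denoting the part of degree zero in the $t^\beta_\rho$,
\[
\mu_\alpha(\beta)=\frac{\mult(\alpha)}{\mult(\beta)}\sum_{h\in G^\alpha_\beta}\left(\prod_{\rho\in\mathrm P}\frac{\mult(\alpha+\rho)/\mult(\alpha)}{1-a^\alpha_\rho(h)e^{-\mult(\alpha+\rho)t^\beta_\rho}}\right)_{[0]}.
\]
\end{lem}

\noindent{\sl Proof:}
The map $m\mapsto(\langle m,w_\rho\rangle)_\rho$ identifies $C_{\alpha,\beta}$ with the characters in $\ZZ_{\geq0}^{\mathrm P}$ that are trivial on $G^\alpha_\beta$. Write $b_\rho w_\rho$ for the image of $v_\rho$ in $N/N^\alpha$. Averaging a geometric series over the group gives
\[
S_{\alpha,\beta}\Big(\sum_{\rho\in\mathrm P_\beta}t_\rho v_\rho\Big)=\frac1{|G^\alpha_\beta|}\sum_{h\in G^\alpha_\beta}\prod_{\rho\in\mathrm P}\frac1{1-a^\alpha_\rho(h)e^{-b_\rho t_\rho}}.
\]
The order of $G^\alpha_\beta$ is the index of $\sum\ZZ w_\rho$ in $N^\beta/N^\alpha$, so
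\[
|G^\alpha_\beta|\prod_{\rho\in\mathrm P}b_\rho=\Big[N^\beta:N^\alpha+\sum_{\rho\in\mathrm P}\ZZ v_\rho\Big]=\frac{\mult(\beta)}{\mult(\alpha)}.
\]
The case $\beta=\alpha+\rho$ gives $b_\rho=\mult(\alpha+\rho)/\mult(\alpha)$. Substitute these values, and note that scaling all the $t_\rho$ by $\mult(\alpha)$ does not change the part of degree zero.
\qed

\begin{rem}
In the February 2020 version of \cite{S}, the prefactor $\mult(\alpha)/\mult(\beta)$ appears as $1/\mult(\beta)$ in Proposition 3.7 and is omitted in Definition 3.9. The three expressions agree for smooth fans. That definition also specifies that $\mu$ represents $\tau_X$ and has diagonal entries $1$, so by Proposition \ref{prop:rr} the normalization above is the intended one. The correction is necessary. Without the prefactor one would have $\mu_\rho(\sigma)=\mult(\sigma)/2$ for a ray $\rho$ of a two-dimensional cone $\sigma$. On the complete fan with rays $(1,0)$, $(0,1)$, $(-1,-2)$, the equation at the origin would then exclude the constant weight $1$, which is the Euler characteristic.
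\end{rem}

\end{document}
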